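# Exact asymptotics for weighted Chebyshev and residual polynomials on subsets of the real line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiansen, Simon and Zinchenko proved bounds and a Szegő-type theorem for weighted Widom factors on Parreau–Widom sets. For the same sets and every Szegő weight, we replace their bounds by an asymptotic equality, both for the norms and for the polynomials. We prove the lower bound $\liminf W_n\ge 2S$ for every weight on every non-polar compact real set, which solves their open problem. Under the Direct Cauchy Theorem we obtain Szegő–Widom asymptotics for every Szegő weight, including the weighted case of Widom's conjecture. We also prove a converse with sharp constants and no regularity assumption on the set.

## 1. Introduction

### 1.1. Setting

Let $E\subset\mathbb R$ be compact, with capacity $C>0$ and equilibrium measure $\rho$. Put
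$$E_0=\operatorname{supp}\rho,\qquad X=E\setminus E_0,\qquad \Omega=\overline{\mathbb C}\setminus E_0 .$$
The set $X$ is polar, and it is empty when $E$ is regular. Let $g(z,y)$ and $\omega(\cdot,z)$ be the Green function and harmonic measure of $\Omega$, and write
$$g(z)=g(z,\infty)=\int\log|z-t|\,d\rho(t)-\log C .$$
The *gaps* of $E$ are the components of $\overline{\mathbb R}\setminus E$, where $\overline{\mathbb R}=\mathbb R\cup\{\infty\}$.

If $E_0$ is regular, set $g(z,y)=0$ for $y\in E_0$, and let $PW(E_0)=\sum g(c)$, summed over the critical points $c$ of $g$. If $E_0$ is not regular, set $PW(E_0)=\infty$. We use the condition
$$PW(E_0)<\infty\quad\text{and}\quad \sum_{x\in X}g(x)<\infty. \tag{P}$$
For regular $E$ this is the usual Parreau–Widom condition.

A *weight* is an upper semicontinuous function $w:E\to[0,\infty)$ that is positive at infinitely many points. Put
$$S(w,z)=\exp\int\log w\,d\omega(\cdot,z),\qquad X_w=\{x\in X:w(x)>0\}.$$
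We call $w$ a *Szegő weight* if $S(w,z)>0$ for one, and hence every, $z\in\Omega$.

Fix $x_*\in\overline{\mathbb R}\setminus E$. Let $T_n$ minimize $\|wP\|_E$ among polynomials of degree at most $n$ with $P(x_*)=1$. If $x_*=\infty$, the minimum is over monic polynomials of degree $n$. The polynomial $T_n$ is real. Set $t_n=\|wT_n\|_E$, $S=S(w,x_*)$ and
$$W_n=t_ne^{ng(x_*)}\quad(x_*\neq\infty),\qquad W_n=t_n/C^n\quad(x_*=\infty).$$
A nonzero polynomial $P$ of degree at most $n$ is regarded as having $n$ zeros, of which $n-\deg P$ lie at $\infty$. The zeros of $T_n$ are denoted $z_{n,1},\dots,z_{n,n}$. Each gap contains at most one of them, and the gap of $x_*$ contains none.

### 1.2. Previously known results

**Bounds.** For regular Parreau–Widom sets, Christiansen, Simon and Zinchenko [CSZ] proved
$$\limsup W_n\le 2S\,e^{PW(E,x_*)}. \tag{1.1}$$
Here $PW(E,x_*)$ is the sum of the maxima of $g(\cdot,x_*)$ over the gaps not containing $x_*$. Together with the known bound $W_n\ge S$, this gives their Szegő theorem: $\inf W_n>0$ if and only if $w$ is a Szegő weight, and then $\sup W_n<\infty$.

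They also proved $\liminf W_n\ge2S$ when $w$ is continuous a.e. and dominates the modulus of a nonzero polynomial. Alpan and Zinchenko [AZ1] had proved this bound on finite gap sets for continuous weights with finitely many zeros and for some weights with infinitely many. Whether it holds for all continuous weights is posed as an open problem in [CSZ].

**Isolated points and the converse.** Suppose that $E_0$ is regular, that $X$ consists of isolated points, and that $x_*=\infty$. Dukes and Zinchenko [DZ] proved $\liminf W_n\ge 2\exp\sum_Xg(x)$ for $w=1$. For Szegő weights positive on $X$, Alpan and Zinchenko [AZ2] proved
$$\liminf W_n\ge S\exp\sum_{x\in X}g(x),\qquad \limsup W_n\ge \frac2{\sqrt\pi}\,S\,e^{PW(E_0)/2}. \tag{1.2}$$
They also extended (1.1) to these sets. They deduced that any three of the conditions $PW(E_0)<\infty$, $\sum_Xg(x)<\infty$, $S>0$ and $0<\limsup W_n<\infty$ imply the fourth. Their paper also treats $L^p$ norms, which we do not consider.

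**Asymptotics.** For finite gap sets, Widom [W, §11] obtained asymptotics of weighted Chebyshev norms and conjectured the asymptotics of the polynomials. For $w=1$ the conjecture was proved in [CSZ1]. It was extended to Parreau–Widom sets with the Direct Cauchy Theorem (DCT) in [CSYZ], and to residual polynomials in [CSZ5]. The survey [Rev, §3] lists the weighted case as open, even for finite gap sets.

### 1.3. New results

**Theorem A.** *For every non-polar compact $E\subset\mathbb R$, every $x_*\in\overline{\mathbb R}\setminus E$ and every Szegő weight,*
$$\liminf_{n\to\infty}W_n\ge 2S\exp\sum_{x\in X_w}g(x,x_*).$$
*In particular, $\liminf W_n\ge2S$ for every weight.*

This solves the problem of [CSZ] and doubles the first bound in (1.2).

To state the asymptotics, let $\phi:\mathbb D\to\Omega$ be a universal covering map with $\phi(0)=\infty$. We use the following classical facts (see [N], [T]), which hold because $E_0$ is non-polar.

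- The map $\phi$ has radial limits in $E_0$ a.e. It carries the Poisson measure $m_\zeta$ of $\zeta\in\mathbb D$ to $\omega(\cdot,\phi(\zeta))$.
- For $y\in\Omega$ we have $e^{-g(\phi(\zeta),y)}=|B_y(\zeta)|$, where $B_y$ is a Blaschke product with simple zeros at $\phi^{-1}(y)$.

Write $B=B_\infty$, and put $B_y=1$ for $y\in E_0$. For a Szegő weight, let $O$ be the outer function with boundary modulus $w\circ\phi$, so that $|O(\zeta)|=S(w,\phi(\zeta))$.

Fix $\zeta_*\in\phi^{-1}(x_*)$, with $\zeta_*=0$ if $x_*=\infty$. Normalize $O$ and each $B_y$ with $y\ne x_*$ to be positive at $\zeta_*$. If $x_*=\infty$, normalize $B$ by $(\phi B)(0)=C$. Define
$$F_n=\frac{(T_n\circ\phi)\,B^n\,O}{t_n},\qquad\text{so that}\qquad F_n(\zeta_*)=\frac S{W_n}. \tag{1.3}$$

**Theorem B (main theorem).** *Let $E$ satisfy* (P), *let $x_*\in\overline{\mathbb R}\setminus E$, and let $w$ be any Szegő weight. Then*
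$$2F_n-\prod_{k=1}^nB_{z_{n,k}}\longrightarrow0$$
*locally uniformly in $\mathbb D$, and*
$$W_n=(2+o(1))\,S\,\exp\sum_{k=1}^n g(z_{n,k},x_*). \tag{1.4}$$

For regular $E$, the sum in (1.4) lies between $0$ and $PW(E,x_*)$. Thus (1.4) contains both (1.1) and the lower bound $2S$, and it shows that the fluctuation of $W_n$ comes entirely from the zeros in the gaps. On an interval it gives $W_n\to2S$ for every Szegő weight. DCT is not assumed. The precursor for $w=1$ and $x_*=\infty$ is [CSYZ, Theorem 4.1].

Under DCT the zeros can be eliminated from the formula. Let $E$ be a regular Parreau–Widom set and $\chi$ a character of the deck group of $\phi$. Consider the functions $\Phi$ in the unit ball of $H^\infty(\mathbb D)$ with $\Phi\circ\gamma=\chi(\gamma)\Phi$ for all deck transformations $\gamma$ and with $\Phi(\zeta_*)>0$. Exactly one of them, denoted $\Phi_\chi$, maximizes $\Phi(\zeta_*)$ [CSYZ, Theorem 2.1].

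By a theorem of Hayashi and Hasumi [CSYZ, Theorem 1.2], DCT is equivalent to continuity of $\chi\mapsto\Phi_\chi(0)$ for the base point $x_*=\infty$. Finite gap sets and homogeneous sets have this property.

**Theorem C.** *Let $E$ be a regular Parreau–Widom set with DCT, let $x_*\in\overline{\mathbb R}\setminus E$, and let $w$ be any Szegő weight. Let $\chi_n$ be the character of $B^nO$. Then*
$$2F_n-\Phi_{\chi_n}\to0\ \text{ locally uniformly in }\mathbb D,\qquad W_n\,\Phi_{\chi_n}(\zeta_*)\to2S .$$

For finite gap sets and $x_*=\infty$, this is the weighted Szegő–Widom asymptotics conjectured by Widom.

**Theorem D.** *Let $x_*=\infty$. For every non-polar compact $E\subset\mathbb R$ and every Szegő weight,*
$$\liminf_{N\to\infty}(W_1\cdots W_N)^{1/N}\ \ge\ 2S\exp\Big[\tfrac12PW(E_0)+\sum_{x\in X_w}g(x)\Big].$$
*Neither the factor $2$ nor the coefficient $\frac12$ can be increased.*

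Compared with the second bound in (1.2), this has the sharp constant, bounds geometric means rather than the upper limit, and assumes no regularity. It gives a Szegő theorem on arbitrary sets.

**Corollary E.** *Let $E\subset\mathbb R$ be any non-polar compact set and $x_*\in\overline{\mathbb R}\setminus E$. Let $w$ be a weight with $X\subset\overline{\{w>0\}}$. Then any two of the following imply the third:*

1. *$E$ satisfies* (P);
2. *$w$ is a Szegő weight;*
3. *$0<\limsup W_n<\infty$.*

The framework of character-automorphic functions comes from [W] and [CSYZ]. Majorizing $w$ by reciprocals of polynomials goes back to Bernstein and is used in [CSZ]. The two main new steps are Lemma 2.1, which bounds the limits of $F_n$ from above, and the averaging argument (3.3), which bounds them from below.

## 2. The factor 2

In this section $E$ is any non-polar compact subset of $\mathbb R$ and $w$ is a Szegő weight.

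**Lemma 2.1.** *We have $\|F_n\|_\infty\le1$, and $\limsup_n|F_n(\zeta)|\le\frac12$ for every $\zeta\in\mathbb D$.*

*Proof.* The function $|T_n|e^{-ng}$ is bounded on $\Omega$, so $F_n\in H^\infty$. Almost everywhere on the circle,
$$F_n=u_nB^n\frac O{|O|},\qquad u_n=\frac{(wT_n)\circ\phi}{t_n}\in[-1,1].$$
Hence $\|F_n\|_\infty\le1$. The rest of the proof exploits the fact that $u_n$ is real.

If $h\in L^1(m_0)$ and the functions $\Psi_n$ lie in the unit ball of $H^\infty$, then
$$\int h\,B^n\Psi_n\,dm_0\to0. \tag{2.1}$$
Indeed, $B^n\Psi_n$ vanishes to order at least $n$ at $0$. So the integral is zero when $h$ is a trigonometric polynomial of degree less than $n$, and trigonometric polynomials are dense in $L^1$.

Fix $\zeta$. Choose unimodular constants $a_n$ with $a_nF_n(\zeta)=|F_n(\zeta)|$, and write $e^{i\psi_n}=a_nB^nO/|O|$ on the circle. By Poisson's formula,
$$\int u_ne^{i\psi_n}\,dm_\zeta=|F_n(\zeta)|. \tag{2.2}$$
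For fixed $k$ we also have
$$\int e^{ik\psi_n}\,dm_\zeta\to0\quad(k\ge1),\qquad \int u_ne^{ik\psi_n}\,dm_\zeta\to0\quad(k\ge2). \tag{2.3}$$
To see this, let $p=dm_\zeta/dm_0$. The first limit is (2.1) with $h=p\,(O/|O|)^k$ and $\Psi_n=a_n^kB^{(k-1)n}$. The second is (2.1) with $h=p\,(O/|O|)^{k-1}$ and $\Psi_n=a_n^kF_nB^{(k-2)n}$.

Let $K_N(\psi)=1+2\sum_{k=1}^{N-1}(1-k/N)\cos k\psi\ge0$ be the Fejér kernel. Since $|u_n|\le1$,
$$u_n\big[K_N(\psi_n)-K_N(\psi_n+\pi)\big]\le K_N(\psi_n)+K_N(\psi_n+\pi).$$
Integrate against $m_\zeta$. By (2.2) and (2.3),
$$4(1-1/N)\,|F_n(\zeta)|\le2+o(1)\qquad(n\to\infty).$$
Take the upper limit in $n$, and then let $N\to\infty$. ∎

By Montel's theorem, $(F_n)$ is a normal family. Let $F\not\equiv0$ be a subsequential limit. Since $|F|$ is invariant under the deck group, the zeros of $F$ form the full preimage of a multiset $Z(F)\subset\Omega$. Dividing $2F$ by the corresponding Blaschke products gives
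$$2|F(\zeta)|\le\exp\Big[-\sum_{y\in Z(F)}g(\phi(\zeta),y)\Big]. \tag{2.4}$$

**Proof of Theorem A.** Pass to a subsequence along which $W_n$ tends to its lower limit and $F_n\to F$. If $F\equiv0$, then $W_n\to\infty$ by (1.3), and there is nothing to prove.

Otherwise, let $x\in X_w$ and $\phi(\zeta)=x$. Since $|T_n(x)|\le t_n/w(x)$ and $g(x)>0$,
$$|F_n(\zeta)|\le e^{-ng(x)}S(w,x)/w(x)\to0 .$$
So $X_w\subset Z(F)$. Now apply (2.4) at $\zeta_*$ and use (1.3). For weights that are not Szegő, the last assertion is trivial because $S=0$. ∎

## 3. Proof of Theorem B

Throughout this section $E$ satisfies (P). In particular $E_0$ is regular.

### 3.1. Three preliminaries

**The Poisson–Jensen formula.** For finite $y\in\Omega$,
$$\int\log|t-y|\,d\omega(t,z)=\log|z-y|-g(z)+g(z,y),$$
because the right side is harmonic in $z\in\Omega$ with boundary values $\log|t-y|$. The formula extends to $y\in E_0$: apply it at $y+i\eta$, let $\eta\downarrow0$, and use monotone convergence and regularity.

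Hence, for a nonzero polynomial $P$ of degree at most $n$,
$$\log|P(z)|-ng(z)=\int\log|P|\,d\omega(\cdot,z)-\Sigma_P(z),\qquad \Sigma_P(z):=\sum_y g(z,y), \tag{3.1}$$
where $y$ runs over the $n$ zeros of $P$ in $\overline{\mathbb C}$.

**Alternation.** We use the alternation theorem in the following form [CSZ, Theorem 2.1 and the discussion after it]. There are points $x_1<\dots<x_{n+1}$ in $E$ with $w(x_j)|T_n(x_j)|=t_n$. They divide $\overline{\mathbb R}$ into $n+1$ open arcs. The arc containing $x_*$ contains no zero of $T_n$, and each of the other $n$ arcs contains exactly one.

**Sparse sets.** Call a finite set $Y\subset\overline{\mathbb R}$ *sparse* if it has at most one point in each gap of $E$.

**Lemma 3.1.** *Fix $z\in\Omega$.*

*(a) As $\delta\downarrow0$, $\sum_{y\in Y,\ g(y)\le\delta}g(z,y)\to0$ uniformly over sparse sets $Y$.*

*(b) For each neighbourhood $U$ of $z$, the sum $\sum_{y\in Y}g(z,y)$ is bounded uniformly over sparse sets $Y$ disjoint from $U$.*

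*Proof.* For a bounded gap $G$ of $E$, let $h_G=\sup_Gg$. This supremum is attained at a critical point in $G$ or at an endpoint belonging to $X$. Therefore
$$\sum_Gh_G\le PW(E_0)+2\sum_{x\in X}g(x)<\infty.$$
Outside a neighbourhood of $z$, the function $g(z,\cdot)$ is bounded, and the maximum principle gives $g(z,y)\le Mg(y)$ for some constant $M$.

Every point of $Y\cap\Omega$ lies in a bounded gap, in the unbounded gap, or in $X$. This proves (b). For small $\delta$, the sum in (a) is at most
$$M\Big[\delta+\sum_G\min(\delta,h_G)+\sum_{x\in X}\min(\delta,g(x))\Big],$$
which tends to $0$ by dominated convergence. ∎

### 3.2. Identification of the limits

Let $F_n\to F$ along a subsequence. All limits in $n$ below are taken along this subsequence. We show that $F\not\equiv0$ and that equality holds in (2.4).

**Step 1: a family of polynomials with sparse zeros.** Let $Q$ be a real polynomial with
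$$Q>0\quad\text{and}\quad wQ\le1\quad\text{on }E. \tag{3.2}$$
For $n>\deg Q$ and $0<\theta<\pi$, put
$$P_{n,\theta}=T_n-t_nQ\cos\theta .$$
At the alternation points,
$$|T_n(x_j)|=t_n/w(x_j)\ge t_nQ(x_j)>t_nQ(x_j)|\cos\theta|.$$
So $P_{n,\theta}$ and $T_n$ have the same sign at every $x_j$.

For a real polynomial of degree at most $n$, these signs determine the parity of the number of zeros in each bounded arc. They also determine it in the arc through $\infty$, since the total number of zeros on $\overline{\mathbb R}$ is congruent to $n$ modulo $2$. Hence $P_{n,\theta}$ has a zero in each of the $n$ arcs not containing $x_*$, and this accounts for all its zeros. Each gap lies in a single arc, so the zeros of $P_{n,\theta}$ are simple and form a sparse set.

Put
$$F_{n,\theta}=\frac{(P_{n,\theta}\circ\phi)B^nO}{t_n}=F_n-\cos\theta\,(Q\circ\phi)B^nO .$$
The last term is bounded by a constant times $|B|^{n-\deg Q}$. Thus $F_{n,\theta}\to F$ locally uniformly, and uniformly in $\theta$.

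**Step 2: averaging over $\theta$.** For real $a$ and $b>0$,
$$\frac1\pi\int_0^\pi\log|a-b\cos\theta|\,d\theta\ge\log\frac b2 .$$
Indeed, the difference of the two sides is the Green function of the complement of $[-b,b]$, evaluated at $a$.

Fix $\zeta$ such that $z=\phi(\zeta)\notin\overline{\mathbb R}$. Apply (3.1) to $P_{n,\theta}$ and average over $\theta$. The integrand $\log|P_{n,\theta}|$ is bounded above on $E_0$, so the integrals may be interchanged. Use the last inequality with $a=T_n(t)$ and $b=t_nQ(t)$, and add $\log S(w,z)-\log t_n$ to both sides. This gives
$$\frac1\pi\int_0^\pi\log|F_{n,\theta}(\zeta)|\,d\theta\ \ge\ \log\frac{S(wQ,z)}2-\frac1\pi\int_0^\pi\Sigma_{P_{n,\theta}}(z)\,d\theta . \tag{3.3}$$
By Lemma 3.1(b), $\Sigma_{P_{n,\theta}}(z)$ is bounded uniformly in $n$ and $\theta$. Hence $F(\zeta)\ne0$, and the left side of (3.3) tends to $\log|F(\zeta)|$.

**Step 3: convergence of the zeros.** Fix $\theta$, and choose $\delta>0$ so that $Z(F)$ does not meet $\{g=\delta\}$. The set $\{g\ge\delta\}$, including $\infty$, is compact in $\Omega$. By Hurwitz's theorem, the zeros of $P_{n,\theta}$ in $\{g>\delta\}$ converge, with multiplicity, to the points of $Z(F)$ in that set. By Lemma 3.1(a), the contribution of the other zeros tends to $0$ with $\delta$, uniformly in $n$. Therefore
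$$\Sigma_{P_{n,\theta}}(z)\to\sum_{y\in Z(F)}g(z,y). \tag{3.4}$$
Bounded convergence in (3.3) now yields
$$2|F(\zeta)|\ge S(wQ,z)\exp\Big[-\sum_{y\in Z(F)}g(z,y)\Big]. \tag{3.5}$$

**Step 4: removing $Q$.** The function $F$ does not depend on $Q$. Since $w$ is upper semicontinuous, there are positive continuous functions $v_j\downarrow w$ on $E$. For $j\ge2$, Weierstrass's theorem gives real polynomials $Q_j$ with
$$(1-1/j)/v_j\le Q_j\le1/v_j\quad\text{on }E.$$
They satisfy (3.2), and $S(wQ_j,z)\to1$ by monotone convergence.

So (3.5) gives the reverse of (2.4) whenever $\phi(\zeta)\notin\overline{\mathbb R}$. By continuity,
$$2|F|=\prod_{y\in Z(F)}|B_y|\quad\text{in }\mathbb D. \tag{3.6}$$

### 3.3. Conclusion

Let $\mathcal B_n=\prod_kB_{z_{n,k}}$. The zeros of $T_n$ form a sparse set that avoids the gap of $x_*$. By Lemma 3.1(b),
$$\mathcal B_n(\zeta_*)=\exp\Big[-\sum_kg(z_{n,k},x_*)\Big]\ge e^{-M_*}, \tag{3.7}$$
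where $M_*$ depends only on $E$ and $x_*$.

Every subsequence has a further subsequence along which $F_n\to F$ and $\mathcal B_n\to\mathcal B$ locally uniformly. By (3.4) with $\theta=\pi/2$, and by (3.6), we have $|\mathcal B|=2|F|$. Both functions are nonnegative at $\zeta_*$, and they are nonzero there by (3.7). Hence $\mathcal B=2F$.

It follows that $2F_n-\mathcal B_n\to0$ along the full sequence. Evaluating at $\zeta_*$ and using (1.3) and (3.7) gives (1.4). ∎

## 4. Proof of Theorem C

We use two published facts about regular Parreau–Widom sets with DCT. Both are stated there for $x_*=\infty$.

1. The map $\chi\mapsto\Phi_\chi$ is continuous for locally uniform convergence [CSYZ, Theorem 3.1].
2. Suppose $Z\subset\overline{\mathbb R}\setminus E$ has at most one point in each gap and none in the gap of $x_*$. Then $\prod_{y\in Z}B_y=\Phi_\chi$, where $\chi$ is the character of the product. This is due to Volberg and Yuditskii [VY] and is also proved in [CSYZ, §5].

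Both facts transfer to finite $x_*$ by the map $z\mapsto1/(x_*-z)$. The image of $E$ is a regular Parreau–Widom set, since that condition does not depend on the pole.

To check that the image has DCT, it suffices by [CSYZ, Lemma 3.4] to show that the extremal value at $\zeta_*$ tends to $1$ as $\chi$ tends to the trivial character. For such $\chi$, the maximizers for the base point $0$ have values tending to $1$ at $0$. By Montel's theorem and the maximum principle, they tend to $1$ locally uniformly. Using them as trial functions at $\zeta_*$ proves the claim.

Now take any subsequence along which $F_n\to F$ and $\chi_n\to\chi$. Then $F$ has character $\chi$. By Section 3, $2F=\prod_{y\in Z(F)}B_y$. Since $X=\emptyset$, Hurwitz's theorem shows that $Z(F)$ lies in the gaps. It has at most one point, counted with multiplicity, in each gap, and none in the gap of $x_*$.

Fact 2 gives $2F=\Phi_\chi$, and Fact 1 gives $\Phi_{\chi_n}\to\Phi_\chi$. The character group is compact and metrizable and $(F_n)$ is normal, so $2F_n-\Phi_{\chi_n}\to0$ along the full sequence. Finally, evaluate at $\zeta_*$ and multiply by $W_n$, which is bounded by Theorem B. ∎

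## 5. The converse

Until §5.4, let $x_*=\infty$ and let $w$ be a Szegő weight. We use Fekete's classical comparison of Vandermonde determinants with Chebyshev norms. Let $P_k$ be monic of degree $k$, let $y_1,\dots,y_N\in\mathbb C$, and let $s\ge0$ be a function. Hadamard's inequality gives
$$\prod_{i<j}|y_i-y_j|\prod_is(y_i)=\big|\det\big(s(y_i)P_k(y_i)\big)\big|\le N^{N/2}\prod_{k=0}^{N-1}\max_i\,s(y_i)|P_k(y_i)|. \tag{5.1}$$

### 5.1. Irregular $E_0$

We show that if $\liminf(W_1\cdots W_N)^{1/N}<\infty$, then $E_0$ is regular. This proves Theorem D when $E_0$ is irregular. Entropy is also used in [AZ2, §3], where regularity is assumed. Here it serves to prove regularity.

Divide the convex hull of $E_0$ into consecutive intervals $I_1,\dots,I_N$ with $\rho(I_i)=1/N$. Choose the points $y_i$ independently with laws $\rho_i=N\rho|_{I_i}$. Then
$$\mathbb E\sum_{i\ne j}\log|y_i-y_j|=N^2\log C-\sum_i\iint\log|x-t|\,d\rho_i\,d\rho_i\ \ge\ N^2\log C-\sum_i\log|I_i|,$$
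and $\mathbb E\sum_i\log w(y_i)=N\log S$.

Take logarithms and expectations in (5.1), with $s=w$ and $P_k=T_k$. This gives
$$\frac2N\sum_{k=0}^{N-1}\log\frac{W_k}S\ \ge\ \log C+\int p_N\log p_N\,dx,\qquad p_N=\sum_i\frac{\mathbf 1_{I_i}}{N|I_i|}.$$
The distribution functions of $p_N\,dx$ and $\rho$ differ by at most $1/N$, so $p_N\,dx\to\rho$ weakly. By hypothesis, $\int p_N\log p_N\,dx$ is bounded above along a subsequence. Semicontinuity of relative entropy [Si, Theorem 2.2.3] then shows that $d\rho=p\,dx$ with $p\log^+p\in L^1$.

The inequality $ab\le a\log^+a+e^b$, valid for $a,b\ge0$, gives
$$\tfrac12\,p(t)\log\frac1{|z-t|}\le p(t)\log^+p(t)+|z-t|^{-1/2}\qquad(|z-t|<1).$$
So $\int_{|z-t|<\delta}\log\frac1{|z-t|}\,d\rho(t)\to0$ as $\delta\to0$, uniformly in $z\in\mathbb C$. Thus $\int\log|z-t|\,d\rho(t)-\log C$ is continuous on $\mathbb C$. It vanishes $\rho$-a.e. by Frostman's theorem, and hence everywhere on $E_0$. So $E_0$ is regular.

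### 5.2. Points on a level curve

Now let $E_0$ be regular, and let $\varepsilon>0$ not be a critical value of $g$. Then $\Gamma=\{g=\varepsilon\}$ is a finite union of disjoint analytic Jordan curves $\Gamma_a$. It bounds the domain $\Omega_\varepsilon=\{g>\varepsilon\}$, whose Green function with pole at $\infty$ is $g-\varepsilon$.

The capacity of $\Gamma$ is $C_\varepsilon=Ce^\varepsilon$, and its equilibrium measure is $d\rho_\varepsilon=|\nabla g|\,|dz|/2\pi$. Put
$$PW_\varepsilon=\sum_c(g(c)-\varepsilon)_+,$$
with critical points counted with multiplicity.

**Lemma 5.1.** *There are $N$-point sets $\{y_i\}\subset\Gamma$ whose normalized counting measures tend weakly to $\rho_\varepsilon$ and which satisfy*
$$\sum_{i\ne j}\log|y_i-y_j|=N(N-1)\log C_\varepsilon+N\log N+N\,PW_\varepsilon+O(1).$$

*Proof.* Let $\omega_a=\rho_\varepsilon(\Gamma_a)$. Parametrize $\Gamma_a$ by $\gamma_a:\mathbb R/\mathbb Z\to\Gamma_a$ with $|\gamma_a'|=2\pi\omega_a/|\nabla g(\gamma_a)|$. This map carries Lebesgue measure to $\mu_a=\omega_a^{-1}\rho_\varepsilon|_{\Gamma_a}$.

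Choose integers $N_a=N\omega_a+O(1)$ with sum $N$, and take the points $\gamma_a(j/N_a)$ for $0\le j<N_a$. Their normalized counting measures tend to $\rho_\varepsilon$.

The kernels
$$L_{ab}(u,v)=\log|\gamma_a(u)-\gamma_b(v)|\quad(a\ne b),\qquad L_{aa}(u,v)=\log\left|\frac{\gamma_a(u)-\gamma_a(v)}{e^{2\pi iu}-e^{2\pi iv}}\right|$$
are smooth on the torus, and $L_{aa}(u,u)=\log\omega_a-\log|\nabla g(\gamma_a(u))|$. Their Fourier coefficients decay rapidly, so
$$\sum_{j,l}L_{ab}(j/N_a,l/N_b)=N_aN_b\iint L_{ab}+O(1).$$
The kernel $\log|e^{2\pi iu}-e^{2\pi iv}|$ has integral zero. Its sum over ordered pairs of distinct points $j/N_a$ equals $N_a\log N_a$.

With $\nu=\sum_aN_a\mu_a$, we obtain
$$\begin{aligned}\sum_{i\ne j}\log|y_i-y_j|&=\iint\log|z-z'|\,d\nu\,d\nu+\sum_aN_a\Big[\log N_a-\int_0^1L_{aa}(u,u)\,du\Big]+O(1)\\&=N^2\log C_\varepsilon+N\log N+N\int\log|\nabla g|\,d\rho_\varepsilon+O(1).\end{aligned}$$
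For the energy term we used two facts. The measure $\nu-N\rho_\varepsilon$ is a combination of the $\mu_a$ with bounded coefficients and total mass zero. The potential of $\rho_\varepsilon$ is constant on $\Gamma$.

Finally, $|\nabla g|$ is the modulus of the analytic function $\int(z-t)^{-1}d\rho(t)$, which behaves like $1/z$ at $\infty$. Therefore
$$\log|\nabla g|+(g-\varepsilon)+\sum_{c\in\Omega_\varepsilon}g_{\Omega_\varepsilon}(\cdot,c)$$
is harmonic in $\Omega_\varepsilon$, with boundary values $\log|\nabla g|$. Evaluating at $\infty$ gives
$$\int\log|\nabla g|\,d\rho_\varepsilon=-\log C_\varepsilon+PW_\varepsilon .$$
This completes the proof. ∎

### 5.3. Proof of Theorem D for regular $E_0$

Fix a set $X'\subset X_w$ with $r<\infty$ points, and let $A(z)=\prod_{x\in X'}(z-x)$. Take $\varepsilon$ as in §5.2, with $\varepsilon<g(x)$ for all $x\in X'$.

Let $\ell_n$ be the polynomial of degree less than $r$ that interpolates $T_n$ on $X'$, with $\ell_n=0$ if $r=0$. Since $|T_n(x)|\le t_n/w(x)$ on $X'$, we have $\|\ell_n\|_\Gamma=O(t_n)$. Define
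$$P_k=\frac{T_{k+r}-\ell_{k+r}}{A},\qquad s(z)=S(w,z)|A(z)| .$$
Then $P_k$ is monic of degree $k$.

By normality, the bound in Lemma 2.1 is uniform on compact sets. Hence
$$\max_{z\in\Gamma}S(w,z)|T_n(z)|\le(\tfrac12+o(1))\,t_ne^{n\varepsilon}.$$
The term $\ell_n$ is negligible compared with $t_ne^{n\varepsilon}$, so
$$\|sP_k\|_\Gamma\le(\tfrac12+o(1))\,W_{k+r}\,C_\varepsilon^{k+r}. \tag{5.2}$$
Since $\log S(w,\cdot)$ is harmonic in $\Omega$,
$$\int\log s\,d\rho_\varepsilon=\log S+r\log C_\varepsilon+\sum_{x\in X'}(g(x)-\varepsilon). \tag{5.3}$$

Apply (5.1) to the points of Lemma 5.1, take logarithms, and use (5.2) and (5.3). The terms $\frac N2\log N$ cancel, as do all multiples of $\log C_\varepsilon$. What remains is
$$\frac1N\sum_{k=0}^{N-1}\log W_{k+r}\ \ge\ \log(2S)+\tfrac12PW_\varepsilon+\sum_{x\in X'}(g(x)-\varepsilon)+o(1).$$
The shift by $r$ does not change the lower limit of the averages. Let $N\to\infty$, then let $\varepsilon\downarrow0$ through noncritical values, and take the supremum over $X'$. This proves the inequality.

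For sharpness, take $w=1$ and $E=[-b,-a]\cup[a,b]$ with $0<a<b$. The only critical point is $0$. By uniqueness, $T_n$ has the parity of $n$. So it has no zero in the gap for even $n$, and its zero in the gap is $0$ for odd $n$. Theorem B gives $W_{2n}\to2$ and $W_{2n+1}\to2e^{PW(E)}$. The geometric means therefore tend to $2e^{PW(E)/2}$. ∎

**Remark (planar sets).** The proof of Lemma 5.1 does not use that the set is real. Let $K\subset\mathbb C$ be a regular non-polar compact set with connected complement, and let $w=1$. The Bernstein–Walsh inequality $\|T_k\|_\Gamma\le W_kC_\varepsilon^k$ replaces (5.2), and the same computation with $s=1$ gives
$$\liminf(W_1\cdots W_N)^{1/N}\ge e^{PW(K)/2}.$$
So bounded Widom factors imply the Parreau–Widom condition in the plane as well. This removes the canonical generator hypothesis from [CSYZ, Theorem 1.4], as [AZ2] did for real sets.

### 5.4. Proof of Corollary E

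*Conditions 1 and 2 imply 3.* This follows from (1.4) and (3.7).

*Conditions 1 and 3 imply 2.* The Widom factors increase with the weight. Applying Theorem B and (3.7) to $w+\delta$ gives
$$\limsup W_n\le2e^{M_*}S(w+\delta,x_*).$$
If $w$ is not a Szegő weight, the right side tends to $0$ as $\delta\downarrow0$, contradicting 3.

*Conditions 2 and 3 imply 1.* We first show that the Widom factors $W_n^\infty$ for the normalization at $\infty$ are bounded. Suppose that $x_*$ is finite and that $W_n^\infty\to\infty$ along a subsequence. Let $T_n$, $t_n$ and $F_n$ refer to $x_*$. We may assume $F_n\to F$, and then $F\not\equiv0$ by 3 and (1.3).

Let $k\ge0$ be the order of vanishing of $F$ at $0$. By Hurwitz's theorem, $T_n$ has $k$ zeros $y_{n,1},\dots,y_{n,k}$ tending to $\infty$. With the convention $z/\infty=0$, put
$$\widetilde T_n(z)=T_n(z)\prod_{j=1}^k\frac z{1-z/y_{n,j}} .$$
This is a polynomial of degree at most $n$, and $\|w\widetilde T_n\|_E=O(t_n)$.

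The analytic functions $(\widetilde T_n\circ\phi)B^nO/t_n$ converge to $F\phi^k$ uniformly on a small circle about $0$. So they also converge at $0$, where $F\phi^k\ne0$. The coefficient of $z^n$ in $\widetilde T_n$ therefore has modulus at least $c\,t_n/C^n$ for some $c>0$. Dividing by this coefficient shows that $W_n^\infty$ is bounded along the subsequence, a contradiction.

Theorem D now gives $PW(E_0)<\infty$ and $\sum_{x\in X_w}g(x)<\infty$. In particular, $X_w$ has no accumulation point in $\Omega$. Since $X$ is relatively open in $E$, the hypothesis on $w$ makes $X_w$ dense in $X$. Hence $X=X_w$, and (P) holds. ∎
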